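\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,xspace}
\newcommand{\sk}{\textsc{Skeleton Tree}\xspace}
\newcommand{\OPT}{\mathit{OPT}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{property}[theorem]{Property}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Near-Optimal Searching in Dynamic Tree-Like Partial Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present the \sk, a deterministic linear-space dictionary for a set of $n$ elements from a tree-like partial order. For any fixed $\varepsilon>0$ it has height at most $(1+\varepsilon)\OPT$ and performs \emph{insert}, \emph{delete}, \emph{test membership} and \emph{predecessor} in $O(\OPT)$ worst-case time. Here $\OPT$ is the height of an optimal static search tree for the current set. The previous bound on both height and time was $O(\log w)\cdot\OPT$, where $w$ is the width. Our update time is exponential in $1/\varepsilon$, and we prove that this is unavoidable for explicit search trees. Under the Strong Exponential Time Hypothesis, any data structure that never exceeds $\OPT$ queries in a search needs almost linear time per operation.
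\end{abstract}

\maketitle

\section{Introduction}

A balanced binary search tree keeps a changing subset of a total order almost as easy to search as a fixed one, and an update costs no more than a search, up to a constant factor. We show that the same is true for partial orders whose Hasse diagram is a rooted tree. In this setting the cost of searching a set $S$ of $n$ elements depends on its shape. The height $\OPT$ of the best search tree can lie anywhere between $\log n$ and $n-1$, and a dynamic structure has to follow it as $S$ changes.

For an example, think of a cataloguer who files objects in a taxonomy by answering questions of the form ``does this object belong to category $c$?'' Each answer takes effort, so even the constant factor in the number of questions matters. Meanwhile, editors introduce new categories and dissolve old ones. We would like to keep the questionnaire nearly optimal without recomputing it after each edit.

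\subsubsection*{\bf Related Work}

Heeringa, Iordan and Theran~\cite{HIT} introduced the dynamic problem. Their \textsc{Line-Leaf Tree} has height $O(\log w)\cdot\OPT$, where $w$ is the width of $S$, and supports all four operations within that bound. They also show that their structure can lose the full factor $\log w$. We know of no later improvement for general trees. For bounded degree, $\OPT=\Theta(\log n)$ and top trees~\cite{AHLT} give a constant factor; de Berg et al.~\cite{BCHR} use them in this way to search dynamic quadtrees. Total orders are well understood. Andersson et al.~\cite{AIKO} maintain height about $(1+\varepsilon)\log n$, and Fagerberg~\cite{F96,F99} determined the amortized cost of staying closer to the optimum. In particular, height $\OPT+1$ needs only constant amortized restructuring there.

The static problem~\cite{BFN} is equivalent to edge ranking of trees~\cite{D}. A factor-two approximation~\cite{IRV} was followed by exact algorithms that take polynomial~\cite{TGS,OP} and then linear time~\cite{LY,MOW}. Recently, Giliberti, Hajiaghayi and Yun~\cite{GHY} showed that no NC algorithm has constant additive error unless $\mathrm{P}=\mathrm{NC}$, and gave one with additive error $\log n/\log\log n$. Their algorithm replaces attached subtrees by leaf edges with lower bounds on their ranks, and loses one rank per level of recursion. It is the closest static relative of our construction.

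\subsubsection*{\bf Balancing sizes is not enough.}

A star is exponentially harder to search than a path of the same size. The order in which we query the branches at a vertex must therefore reflect their search heights, and these can change abruptly. Two adjacent vertices with $d$ leaves each can be searched with $d+1$ queries, but one deletion merges them into a star that needs $2d$. Moreover, a decomposition that wastes one query at each of $\log n$ levels may already miss the factor $1+\varepsilon$.

\subsubsection*{\bf Techniques and Contributions}

The \sk has a parameter $B\ge2$. At all times its height is at most
\[
 \OPT+O\bigl(\log_B n+\min\{\OPT/B,\ B\log n\}\bigr),
\]
and an update takes $O(\OPT+B^{O(1)}\log n)$ worst-case time. Since $\OPT\ge\log n$, a large constant $B$ gives height $(1+\varepsilon)\OPT$ and time $O(\OPT)$ for every operation (Corollary~\ref{cor:main}).

The construction, in Section~\ref{sec:construction}, starts from the heavy paths and biased trees of Sleator and Tarjan~\cite{ST}. We cut the resulting hierarchy into $O(1+\log_B n)$ layers. Each fragment of a layer defines a small tree with vertex costs, its \emph{skeleton}, which we search optimally. Vertices of high degree are the main difficulty. We keep only their $O(B^2)$ hardest branches in the skeleton, and show that the other branches lie deep enough to pay for the error.

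Section~\ref{sec:operations} makes the structure dynamic. An insertion could unbalance $\log n$ vertices of high degree, and we cannot afford to repair them all. We prove that repairing the lowest twenty is always enough.

Section~\ref{sec:lower} shows that the $\varepsilon$ cannot be removed. Keeping an explicit search tree of height $\OPT+k$ requires $\Omega(n^{1/(k+1)})$ changes per update, even with maximum degree four. This is in sharp contrast to total orders. Likewise, height $(1+\varepsilon)\OPT$ requires $\Omega(2^{1/\varepsilon})$ changes, which matches our dependence on $\varepsilon$ up to the constant in the exponent. Finally, under the Strong Exponential Time Hypothesis (SETH), exact optimality is out of reach even for structures that never store their search tree.

\section{Models and Definitions}

Let $(\mathcal U,\preceq)$ be a finite partial order whose Hasse diagram is a tree rooted at the least element $\nu$. We draw the root on top. The set $S\subseteq\mathcal U$ always contains $\nu$, and $T_S$ is its Hasse diagram. The \emph{predecessor} of $u\in\mathcal U$ is its lowest ancestor in $S$, possibly $u$ itself. An inserted element becomes a child of its predecessor and adopts some of that vertex's children. A deletion contracts the edge above the deleted element.

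We work on a word RAM with unit-time comparisons. Logarithms are binary, and asymptotic bounds assume $n\ge2$. A \emph{subtree} is any connected subgraph. The subtree \emph{under} $v$ consists of $v$ and all its descendants.

\begin{definition}[\textbf{Search trees}]
We name each edge of a rooted tree $T$ by its lower endpoint $c$. The \emph{edge query} $c$ asks whether $c\preceq u$. If $T$ is a single vertex, its \emph{search tree} is a leaf labelled by that vertex. Otherwise a search tree has a root labelled by an edge $e$, whose two children are search trees for the components of $T-e$. The least height of a search tree is $\OPT(T)$, and $\OPT=\OPT(T_S)$.
\end{definition}

The three-way queries allowed in~\cite{HIT} change the optimum by at most a constant factor. We always count ordinary edge queries.

\begin{property}\label{prop:basic}
\textup{(a)} A search tree restricts to any subtree without increasing the depth of a leaf.
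\textup{(b)} The leaf $v$ has depth at least $\deg v$. Thus $\OPT\ge\max\{\Delta,\log n\}$, where $\Delta$ is the maximum degree.
\textup{(c)} An update changes $\OPT$ by at most a factor of two.
\end{property}

For (a), skip the queries outside the subtree. For (b), every edge at $v$ must be queried to isolate it. For (c), an insertion can be accommodated by expanding one leaf. After a deletion we can first query the children of the deleted element and then use (a).

We next put the static theory of~\cite{TGS,LY,OP,MOW} in arithmetic form, allowing costs on the vertices. Nonnegative integers are \emph{disjoint} if no two of them have a one in the same binary position. \emph{Shares} for \emph{demands} $a_1,\dots,a_d$ are disjoint integers $y_i\ge a_i$. Let $\Phi(a_1,\dots,a_d)$ be the least possible sum of shares. This function is nondecreasing in each demand.

\begin{definition}[\textbf{Weights}]
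Give each vertex $v$ of a rooted tree an integer \emph{cost} $h(v)\ge0$. The \emph{weight} $W(v)$ is $2^{h(v)}$ plus the least sum of shares, all divisible by $2^{h(v)}$, for the weights of the children of $v$. When all costs are zero we write $\omega(v)$ for $W(v)$. For a subtree $C$, we write $\omega(C)$ for the weight of its top vertex computed in $C$ alone.
\end{definition}

Call a set of bits \emph{feasible} if shares can be formed from it. We use the following \emph{greedy rule}: the top bit of a feasible set can be given to any largest demand $a_1$. Indeed, if that bit belongs to $y_i$ with $i\ne 1$, then $a_i\le a_1\le y_1<y_i$ and we may exchange $y_1$ and $y_i$. Subtracting the bit from that demand and repeating gives a test for feasibility.

\begin{lemma}\label{lem:weight}
The minimum of $\max_v(\operatorname{depth}(v)+h(v))$ over all search trees is $\lceil\log W(\mathrm{root})\rceil$. An optimal search tree can be found in time polynomial in the number $N$ of vertices.
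\end{lemma}

\begin{proof}
Assume $N>1$. A \emph{ranking} labels the edges by integers so that the edges at $v$ have labels at least $h(v)$, and any two equal labels have a larger label between them. The minimum is at most $k$ if and only if there is a ranking with all labels below $k$. In one direction, give label $k-1-i$ to the queries at depth $i$. In the other, always query the largest remaining label.

A label under $v$ is \emph{visible} from $v$ if no larger label lies between it and $v$. Let $X(v)$ be $2^{h(v)}$ plus the sum of $2^r$ over the visible labels $r$. The ones of $X(v)-1$ are then the visible labels and the positions below $h(v)$. All labels are below $k$ exactly when $X(\mathrm{root})\le2^k$. A labelling is a ranking exactly when, at each $v$, the label $r$ of each child edge $c$ is at least $h(v)$ and is a zero of $X(c)-1$, and the sets of labels visible through different children are disjoint.

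The labels visible through $c$ are $r$ and the higher ones of $X(c)-1$. They form a number $y_c\ge X(c)$ divisible by $2^{h(v)}$. Hence $X\ge W$ for every ranking, by induction. Conversely, suppose that $X(c)\le W(c)$ for each child, and take optimal shares $y_c$ for $W(v)$. Label $c$ by the highest position where $y_c$ and $X(c)-1$ differ. This is a zero of $X(c)-1$, and the labels visible through $c$ are among the ones of $y_c$. We obtain a ranking with $X(v)\le W(v)$.

For the running time, replace $h(v)$ by $\max\{0,h(v)-\max h+N\}$. All depths are less than $N$, so the optimal trees are unchanged, and weights now have $O(N)$ bits. At each vertex, find the least feasible set of bits from the top down. Omit a bit whenever the bits chosen so far, together with all permitted lower bits, are feasible.
\end{proof}

In particular $\OPT(C)=\lceil\log\omega(C)\rceil$. Along a path, weights are additive up to a constant factor.

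\begin{lemma}\label{lem:segment}
If the subtree under $v$ is the disjoint union of a subtree $C\ni v$ and the subtree under $z$, then $\omega(v)\ge\omega(z)+\omega(C)/3$.
\end{lemma}

\begin{proof}
Let $A$ be a list of demands and $\sigma=1+\Phi(A)$. For every $x\ge0$,
\[
 x+\sigma\le1+\Phi(x,A)\le x+3\sigma.
\]
The left inequality is immediate. For the right one, round $x$ up to a multiple of $2^{\lceil\log\sigma\rceil}$, which is disjoint from the optimal shares for $A$. Apply these bounds at each vertex from the parent of $z$ up to $v$, with $A$ the weights of its children off the path to $z$. Summing gives $\omega(v)\ge\omega(z)+\sum\sigma$ and $\omega(C)\le3\sum\sigma$.
\end{proof}

Finally, we need the globally biased $2$-$3$ trees of Bent, Sleator and Tarjan.

\begin{property}[\cite{BST}]\label{prop:biased}
A sequence of items with positive integer masses $\mu_i$, of total $\mu$, can be stored at the leaves of a tree whose internal nodes have two or three children, with item $i$ at depth $O(1+\log(\mu/\mu_i))$. Increasing $\mu_i$ by one takes $O(1+\log(\mu/\mu_i))$ time. Splitting at an item and concatenating take $O(1+\log\mu)$ time. All bounds are worst-case.
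\end{property}

\section{\sk Construction and Analysis}\label{sec:construction}

Fix $B=2^t\ge2$ and put $q=4B^2$. Each element of $S$ has a positive integer \emph{mass}. The total mass $M$ is initially $n$, and we will keep it at most $10n$. Let $s(v)$ be the mass of the subtree under $v$. Each nonleaf vertex has one \emph{heavy} child, and its other children are \emph{light}. We require that
\begin{equation}\label{eq:balance}
 s(c)\le5s(c^*)\qquad\text{for every light vertex $c$ with heavy sibling $c^*$.}
\end{equation}

The edges to heavy children partition the vertices into \emph{heavy paths}. The \emph{vertex cluster} of $v$ consists of $v$ and the subtrees under its light children. We store the vertex clusters of each heavy path, in order and with their masses, in a biased tree. Each node of this tree represents a \emph{cluster}, the union of the vertex clusters below it. A cluster is a subtree of $T_S$ with at most one edge leaving it downward.

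Join the biased trees into one \emph{hierarchy}: the children of the vertex cluster of $v$ are the roots of the biased trees of the light children of $v$. By~\eqref{eq:balance}, $s$ grows by a factor of at least $6/5$ from a light vertex to its parent. A path from the root of the hierarchy thus meets $O(\log M)$ biased trees. The depth bounds of Property~\ref{prop:biased} telescope along it, so the hierarchy has height $O(\log M)$.

Let $m(x)$ be the mass of a cluster $x$, and $\ell(x)$ its height in the hierarchy. Its \emph{layer} is
\[
 \lambda(x)=\left\lfloor\frac{\ell(x)+\lfloor\log m(x)\rfloor}{t}\right\rfloor .
\]
Working upward, we partition each cluster $x$ into connected \emph{pieces} with costs, and define a number $H(x)$.

\begin{description}
\item[Hubs] If $x$ is the vertex cluster of $v$, list its children as $y_1,\dots,y_d$ with $H(y_1)\ge\dots\ge H(y_d)$. Those with index at most $q$ form the \emph{head}, and the rest form the \emph{tail}. The \emph{hub} of $v$ consists of $v$ and the tail clusters. It is a piece of $x$, of cost
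\[
 g(v)=\max_{i>q}\,\bigl(i-q+H(y_i)\bigr),
\]
or $0$ if the tail is empty.
\item[Open and Closed Children] Let $y$ be a child of $x$ that is not in a tail. If $\lambda(y)=\lambda(x)$, then $y$ is \emph{open} and its pieces become pieces of $x$. Otherwise $y$ is a single piece of $x$, of cost $H(y)$. Every cluster that is not open is \emph{closed}, including the root and the tail clusters.
\item[Skeletons] The \emph{skeleton} of $x$ is the tree obtained by contracting each piece to one vertex with the cost of that piece. We let $H(x)$ be its optimum in Lemma~\ref{lem:weight}.
\end{description}

\subsection{Example Construction}

If $S$ is a chain, there is one heavy path and every hub is a single vertex. The construction cuts a $2$-$3$ tree into layers and rearranges each fragment optimally. If $T_S$ is a large star rooted at its center, one leaf is heavy, $q$ leaves form the head, and all the others lie in the hub of the center.

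\subsection{Searching a \sk}

To search a closed cluster, follow an optimal search tree for its skeleton until one piece remains. If that piece is a closed cluster, recurse. If it is the hub of $v$, query the edges to $y_{q+1},y_{q+2},\dots$ in turn. Recurse in the first one that answers yes, and return $v$ if none does. By induction this is a search tree of height $H(x)$. The \sk is the search tree of the root cluster.

\subsection{Implementation Details}

We store $T_S$, the hierarchy, and the $2n-1$ nodes of the search tree. Each cluster records $m,\ell,\lambda,H$ and the ends of its segment of a heavy path. A closed cluster also points to the root of its search tree. The children of a vertex cluster form a doubly linked list. Entry $i$ stores $\max_{j\ge i}\ell(y_j)$ and $G_i=1+\max\{H(y_i),G_{i+1}\}$, where $G_{d+1}=0$. For a nonempty tail $g(v)=G_{q+1}$, so a skeleton can be read off the hierarchy without scanning any tail. All of this occupies $O(n)$ space.

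\subsection{Cluster Properties}

\begin{lemma}\label{lem:cluster}
Let $x$ be a cluster.
\begin{enumerate}
\item[(a)] It has fewer than $B$ open children, and its skeleton has $B^{O(1)}$ vertices.
\item[(b)] Every child $y$ of $x$ has $H(y)\le H(x)$.
\item[(c)] If $y_i$ is in the tail of $x$, then $H(y_i)+i\le H(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A descendant of $x$ in the same layer is fewer than $t$ levels below $x$ and has mass greater than $m(x)/B$. There are fewer than $B$ such clusters at each level, and each contributes at most $q+1$ pieces of its own. This proves (a). A hub with a nonempty tail has $q$ neighbors in the skeleton of its vertex cluster. By Property~\ref{prop:basic}(b), $H(x)\ge q+g(v)$, which proves (c). Part (b) follows from Property~\ref{prop:basic}(a) for open children, from (c) for tail children, and from the definition for the rest.
\end{proof}

\subsection{Approximation Ratio}

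\begin{theorem}\label{thm:height}
Under~\eqref{eq:balance}, the height of the \sk is at most
\[
 \OPT+O\bigl(\log_BM+\min\{\OPT/B,\ B\log M\}\bigr).
\]
Given $T_S$, a \sk with $M=n$ can be built in $B^{O(1)}n$ time.
\end{theorem}

\begin{proof}
Define
\[
 \Lambda(x)=4\lambda(x)+\min\{\lfloor H(x)/B\rfloor,\ 4B\ell(x)\}.
\]
We prove by induction on $\ell(x)$ that
\begin{equation}\label{eq:induction}
 H(x)\le\OPT(x)+\Lambda(x).
\end{equation}
Fix $x$ and write $\Lambda=\Lambda(x)$. If $y$ is a proper descendant of $x$, then $H(y)\le H(x)$ and
\[
 \Lambda-\Lambda(y)\ge4(\lambda(x)-\lambda(y))
 +\min\{\lfloor H(x)/B\rfloor-\lfloor H(y)/B\rfloor,\ 4B\}.
\]
Lemma~\ref{lem:weight} and the induction hypothesis give $\omega(y)\ge2^{H(y)-\Lambda(y)-1}$. Therefore
\begin{align}
 2^\Lambda\omega(y)&\ge2^{H(y)+3}&&\text{if }\lambda(y)<\lambda(x),\label{eq:layer}\\
 2^\Lambda\omega(y)&\ge2^{\alpha(H(y))}&&\text{in all cases},\label{eq:deep}
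\end{align}
where $\alpha(h)=h-1+\min\{\lfloor H(x)/B\rfloor-\lfloor h/B\rfloor,\ 4B\}$. Note that $\alpha$ is nondecreasing on the integers.

From now on $\omega(v)$ is computed in the tree $x$, and $W$ in the skeleton of $x$. By Lemma~\ref{lem:weight}, the following claim implies~\eqref{eq:induction}.

\begin{claim}
If $P$ is a piece of $x$ with top vertex $v$, then $W(P)\le2^\Lambda\omega(v)$.
\end{claim}

\begin{proof}
We work upward in the skeleton.

\smallskip\noindent\textbf{Case 1: $P$ is a closed cluster $y$.}
Then $\lambda(y)<\lambda(x)$. If $P$ is a leaf of the skeleton, \eqref{eq:layer} suffices. Otherwise it has one child $P'$, with top vertex $z$. Round $W(P')$ up to a multiple of $2^{H(y)}$. By~\eqref{eq:layer} and Lemma~\ref{lem:segment},
\[
 W(P)\le W(P')+2^{H(y)+1}\le2^\Lambda\bigl(\omega(z)+\omega(y)/4\bigr)\le2^\Lambda\omega(v).
\]

\smallskip\noindent\textbf{Case 2: $P$ is the hub of $v$.}
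Call a child of $v$ in $x$ \emph{special} if it is heavy or is the top of an open $y_i$. There are at most $B$ special children. Take optimal shares for $\omega(v)$ and multiply them by $2^\Lambda$. They remain disjoint, and their sum is $Y=2^\Lambda(\omega(v)-1)$. By induction, the share of a special child is at least the weight of its piece.

For each closed $y_i$, keep only the top bit $2^{r_i}$ of its share. By~\eqref{eq:deep}, $r_i\ge\alpha(H(y_i))$. In the head we also have $r_i\ge H(y_i)$, by~\eqref{eq:layer}. In the tail, Lemma~\ref{lem:cluster} gives $H(x)\ge H(y_i)+4B^2$, so $\alpha(H(y_i))=H(y_i)+4B-1$. Thus every closed $y_i$ satisfies
\[
 r_i\ge\max\{H(y_i),\alpha(H(y_i))\}.
\]
The right side is nonincreasing in $i$. We may therefore permute the $r_i$ into decreasing order and keep these inequalities. A closed $y_i$ in the head is a leaf of the skeleton, of weight $2^{H(y_i)}$, so its demand is met. If the tail is empty, then $W(P)\le1+Y$ and we are done.

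Otherwise put $g=g(v)$ and $r=r_{q+1}$. For every $i>q$,
\[
 r\ge r_i+i-q-1\ge(i-q+H(y_i))+4B-2,
\]
and hence $r\ge g+2B$. Discard the shares of the tail. This frees position $r$ and reduces the sum by at least $2^r$. It remains to make the other shares divisible by $2^g$.

Only special shares can have ones below position $r$. Suppose that $p\le B$ of them do, and let $b_1>\dots>b_p$ be their highest such positions. Then $b_j\le r-j$. In the $j$th of these shares, replace everything below position $r$ by a single one in position
\[
 \max\{b_j+1,\ g+p-j\}.
\]
These positions are distinct and lie between $g$ and $r$. So the shares remain disjoint, none decreases, and all are divisible by $2^g$. Their sum grows by at most
\[
 \sum_{j=1}^p\bigl(2^{r-j}+2^{g+p-j}\bigr)=2^r-2^{r-p}+2^{g+p}-2^g\le2^r-2^g,
\]
because $r\ge g+2p$. Hence $W(P)\le2^g+(Y-2^r)+(2^r-2^g)=Y$.
\end{proof}

At the root, \eqref{eq:induction} reads $H\le\OPT+O(\log_BM)+\min\{H/B,O(B\log M)\}$. Since $B\ge2$, we first get $H\le2\OPT+O(\log_BM)$. Substituting this back gives the height bound.

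For the construction time, use unit masses and make a largest child heavy at each vertex. The $O(n)$ skeletons take $B^{O(1)}n$ time by Lemmas~\ref{lem:weight} and~\ref{lem:cluster}. Let $\mu(v)$ be the size of the vertex cluster of $v$. Of three nested vertex clusters, the innermost is at most half as large as the outermost. So $O(n/2^i)$ of them have size in $[2^i,2^{i+1})$, and $\sum_v\log^2\mu(v)=O(n)$. Build the biased trees by rounds of pairwise concatenation. Round $i$ has $O(n/2^i)$ concatenations, each costing $O(i+\max\log\mu(v))$ with the maximum over its items. By Cauchy--Schwarz the round costs $O(n/2^{i/2})$. Similarly, $O(n/2^i)$ subtrees $y$ under light vertices have size in $[2^i,2^{i+1})$. As $H(y)<|y|$, the keys of all the lists have $O(n)$ bits in total, and we sort each list with one binary trie per key length.
\end{proof}

\section{Operations}\label{sec:operations}

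We assume $M=O(n)$ until Section~\ref{sec:rebuild}, which enforces it. The height is then $O(\OPT)$ by Theorem~\ref{thm:height}. By Property~\ref{prop:basic}(c), it does not matter whether a time bound refers to $\OPT$ before or after the update.

\subsection{Test Membership and Predecessor}

The search for $u$ ends at its predecessor $b$, and $u\in S$ exactly when $u\preceq b$. This proves the following.

\begin{theorem}
\textsc{Test Membership} and \textsc{Predecessor} take $O(\OPT)$ time.
\end{theorem}

\subsection{Insert and Delete}

To \emph{reset} a vertex is to make a child of largest $s$ its heavy child, if it has any children. A light vertex $c$ with heavy sibling $c^*$ is \emph{overdue} if $s(c)>2s(c^*)$.

\begin{description}
\item[\textsc{Insert}$(a)$] Find the predecessor $b$ of $a$, and compare $a$ with the children of $b$. In the \emph{local step}, add $a$ to $T_S$ with mass one, and reset $a$ and $b$. Then take the $20$ lowest overdue ancestors of $a$, or all of them if there are fewer. Each of these \emph{triggers} a reset of its parent.
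\item[\textsc{Delete}$(a)$] Find $a$ and remove it, handing its children and its mass to its parent $b$. Reset $b$.
\end{description}

A \emph{step} is a local step, a triggered reset, or a deletion. We repair the whole structure after each step.

\begin{theorem}\label{thm:update}
\textsc{Insert} and \textsc{Delete} take $O(\OPT+B^{O(1)}\log n)$ worst-case time.
\end{theorem}

\begin{proof}
The search and the comparisons with children take $O(\OPT)$ time. For a light child, $s$ is the mass of a cluster. For a heavy child, it is a sum of masses that we collect by walking from the parent's leaf to the root of its biased tree. Thus one walk up the hierarchy finds all overdue ancestors in $O(\log M)$ time. An update has at most $21$ steps and increases each $s(c)$ by at most one. By Lemma~\ref{lem:balance} below, \eqref{eq:balance} holds after each step. Theorem~\ref{thm:height} and Lemma~\ref{lem:repair} then bound the time for each step.
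\end{proof}

\subsubsection{Balance}

\begin{lemma}\label{lem:balance}
After every update, $s(c)\le4s(c^*)$ for every light vertex $c$.
\end{lemma}

\begin{proof}
We use induction on the number of updates, and regard the initial construction as a reset of every vertex. While $c$ is in $S$, no mass leaves the subtree under it, and $s(c)$ changes only by gaining one at each insertion below $c$. Between two resets of a vertex, its children and its heavy child stay the same.

Suppose that $c$ triggers a reset when $s(c)=\sigma$. Just after the previous reset of its parent we had $s(c)\le s(c^*)<\sigma/2$. So the insertions that raised $s(c)$ to the values $j\in(\sigma/2,\sigma]$ all came later, while $c$ was light. Charge $2/j$ to the insertion with value $j$. These charges total at least one.

An insertion is charged at most once by each of its light ancestors. By induction, the values of $s$ at these ancestors just before the insertion grow by factors of at least $5/4$. Hence its total charge is at most $2\sum_{i\ge0}(4/5)^i=10$.

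Now let $c$ be light after an update, with $\sigma=s(c)$ and $\sigma^*=s(c^*)$, and suppose that $\sigma>2\sigma^*$. After the last reset of its parent we had $s(c)\le\sigma^*$. Each of the $\sigma-2\sigma^*$ insertions that raised $s(c)$ to a value above $2\sigma^*$ found $c$ overdue and did not reset its parent. In each of them, $20$ descendants of $c$ must have triggered resets. Those resets are charged to insertions whose mass lies under $c$, and there are at most $\sigma$ such insertions. Therefore $20(\sigma-2\sigma^*)\le10\sigma$, that is, $\sigma\le4\sigma^*$.
\end{proof}

\subsubsection{Repair}

\begin{lemma}\label{lem:repair}
A step takes $O(H+H'+B^{O(1)}\log M)$ time, where $H$ and $H'$ are the heights of the \sk before and after it.
\end{lemma}

\begin{proof}
The \emph{site} of the step consists of the one or two vertices that it resets. Their degrees are at most $H+H'$, so we can afford to update $T_S$ and choose their heavy children. Only $O(1)$ heavy edges change, which requires $O(1)$ splits and concatenations. A local step also adds one to the mass of the vertex cluster at the upper end of each light edge above the site. The costs of these increments in Property~\ref{prop:biased} telescope to $O(\log M)$. Mark the new or altered clusters and their ancestors. There are $O(\log M)$ of them, and we recompute their data from the bottom up.

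First consider the sorted lists. At the site, all but $O(1)$ entries are unchanged clusters from at most two old lists. We form the new lists by splitting, merging and inserting, in time linear in the degrees. Elsewhere a list changes only at the upper end of a light edge above the site, and only the entry for that edge changes. If it moves from position $i$ to position $i'$, a scan from the front relocates it and corrects the stored values in $O(i+i')$ time. These light edges lie on a single path of the hierarchy, both before and after the step. By Lemma~\ref{lem:cluster}(b) and (c), the old positions exceeding $q$ sum to at most $H$, and the new ones to at most $H'$. The remaining positions sum to $O(q\log M)$.

Each marked cluster needs one skeleton computation, which takes $B^{O(1)}$ time. We must relink the query nodes of a skeleton only if its cluster is now closed and is either marked or previously open. An unmarked cluster that ceases to be open was an open child of a marked or destroyed cluster, so there are $O(B\log M)$ such clusters. Finally, the query sequences in the hubs mirror the tails, and we relink them during the scans above.
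\end{proof}

\subsection{Rebuilding}\label{sec:rebuild}

Deletions do not reduce $M$, so we use global rebuilding~\cite{O}. In each \emph{phase} we grow a second structure on a set $S'\subseteq S$ that is closed under ancestors, starting from $\{\nu\}$. We repeat an update on $S'$ if it deletes an element of $S'$, or inserts an element whose predecessor is in $S'$. After every update we copy three more elements, each time inserting into $S'$ an element whose parent is already there. A list of such elements is easily maintained in $O(\Delta)$ time per operation. When $S'=S$, the second structure takes over and a new phase begins.

A phase that starts with $n_0$ elements lasts $\Omega(n_0)$ updates and at most $\max\{1,n_0/2\}$. Throughout it $n\ge n_0/2$, and the new structure has mass at most $2n_0$. If the next phase starts with $n_1$ elements, this mass stays at most $2n_0+n_1\le5n_1\le10n$. As $T_{S'}$ is a subtree of $T_S$, the extra work obeys the bound of Theorem~\ref{thm:update}. The retired structure is freed during the next phase, at constant cost per update. The parameter $B$ may be chosen afresh in each phase.

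Taking $t$ to be a large enough constant multiple of $1/\varepsilon$, and using $\log n\le\OPT$, gives our main result.

\begin{corollary}\label{cor:main}
For every $0<\varepsilon\le1$, a search tree of height at most $(1+\varepsilon)\OPT$ can be maintained deterministically in $O(n)+2^{O(1/\varepsilon)}$ space. \textsc{Test Membership} and \textsc{Predecessor} take $O(\OPT)$ time. \textsc{Insert} and \textsc{Delete} take $O(\OPT+2^{O(1/\varepsilon)}\log n)$ time, which is $O(\OPT)$ for fixed $\varepsilon$. All bounds are worst-case.
\end{corollary}

\section{Lower Bounds}\label{sec:lower}

Algorithms in this section are deterministic, and their queries are edges of the current tree $T_S$.

\subsection{Explicit Search Trees}

A \emph{link} is a parent--child pair of a search tree, identified by the two labels. We count only the links created by each update, and allow all other computation for free. The \sk creates $O(\OPT+B^{O(1)}\log n)$ links per update, amortized, since a change of phase creates only $O(n)$.

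\begin{theorem}\label{thm:links}
For every integer $k\ge0$, maintaining a search tree of height at most $\OPT+k$ on sets of at most $n$ elements requires $\Omega(n^{1/(k+1)})$ new links per update, amortized. Maintaining height at most $(1+\varepsilon)\OPT$ requires $\Omega(2^{1/\varepsilon})$, on arbitrarily large sets. Both bounds hold for maximum degree four.
\end{theorem}

\begin{proof}
Fix integers $\beta\ge4$ and $K\ge1$, and let $R=2^\beta$. Let $G_0$ be one edge. To build $G_j$, take a path of $R-3$ vertices, the \emph{spine}. Attach two copies of $G_{j-1}$ at each end vertex and one at every other spine vertex, each time identifying a leaf of the copy with the spine vertex. These copies are the \emph{slots} of $G_j$. The universe is $G_K$ rooted at a leaf. It has at most $2R^K$ vertices. A \emph{gadget} is any of the copies of $G_1,\dots,G_K$ used in this construction.

In the sets that we use, each gadget has either its first or its last spine edge contracted. One insertion and one deletion \emph{flip} it between these two states. A spine vertex with $p\ge1$ slots counts as $2^{p-1}$ \emph{units}, so in either state the spine has $R$ units. The \emph{position} of a spine edge is the number of units to its left. A flip shifts the position of every surviving spine edge by one.

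Bisecting the units reaches a spine vertex with $p$ slots after $\beta-p+1$ queries, and $p-1$ more queries separate its slots. Hence $\OPT\le\beta K+1$ for every choice of states.

Given a search tree, let the \emph{rank} of an edge be the height of its node. In any subtree of $T_S$ with an edge, one edge is an ancestor of all the others in the search tree. Call it the \emph{leading} edge, and call its rank the rank of the subtree. Fix a gadget and let $h$ be the least rank of its slots. A \emph{section} is a subpath of the spine with some of the slots on it. Its units are counted from those slots alone.

A section with $u\ge1$ units has rank at least $h+\log u$. This is clear for $u=1$. For $u\ge2$, remove the leading edge if it is on the spine, and otherwise remove the slot containing it. This leaves a section of smaller rank with at least $u/2$ units, and induction applies.

Suppose that equality holds and $u\ge8$. Removing a slot loses at most two units, which is less than $u/2$. So the leading edge is a spine edge that bisects the units, and equality holds for both halves. Call the gadget \emph{tight} if its rank is $h+\beta$. In a tight gadget, an edge whose position is an odd multiple of $2^i$, with $i\ge2$, therefore has rank $h+i+1$. The other spine edges have rank at most $h+2$.

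It follows that an edge at a position $8$ modulo $16$ is the parent of the two edges four positions away: it is their ancestor, and its rank is larger by one. These are the $R/8$ \emph{forced links} of the state. None of them is present when the gadget is tight in the other state. There the two edges have positions not divisible by four, and an edge of higher rank between them separates them in the search tree.

If no gadget is tight, then by induction every copy of $G_j$ has rank at least $1+j(\beta+1)$. So a search tree of height at most $K(\beta+1)$ has a tight gadget. The adversary builds the initial set and then repeatedly flips a tight gadget. Between two successive choices of the same gadget, the algorithm must create $R/8$ links among its spine edges. Different gadgets have different spine edges, so a long sequence of flips costs $\Omega(R)$ links per update.

For the first bound take $K=k+1$ and $\beta=\lfloor\log(n/2)/K\rfloor$. For the second take $\beta=\lceil1/\varepsilon\rceil-2$ and any $K$, so that $\varepsilon(\beta K+1)<K$. In both cases the permitted height is at most $K(\beta+1)$. If $\beta<4$, the asserted bound is a constant and is trivial.
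\end{proof}

When $\OPT=O(\log n)$ and $1\le k\le\log n$, taking $B=\Theta(n^{1/k})$ gives height $\OPT+O(k)$ with update time $n^{O(1/k)}\log n$. For such sets, the least additive error attainable with polylogarithmically many new links per update is therefore $\Theta(\log n/\log\log n)$. We do not know whether this error can be attained in $O(\OPT)$ time.

\subsection{Arbitrary Data Structures}

A data structure might choose its queries during the search, without storing a search tree. Our last result covers this possibility. Williams~\cite{W} showed that under SETH there is no $\delta>0$ for which one can decide in $N^{2-\delta}d^{O(1)}$ time whether two sets of $N$ vectors in $\{0,1\}^d$ contain an orthogonal pair, one vector from each. We reduce from this problem, following the general approach of~\cite{AV} to dynamic lower bounds.

\begin{theorem}\label{thm:seth}
Assume SETH and let $\delta>0$. No data structure with amortized time $n^{1-\delta}\OPT^{O(1)}$ per operation finds every predecessor using only edge queries, and at most $\OPT$ of them.
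\end{theorem}

This is nearly tight, since an optimal tree can be recomputed in $O(n)$ time~\cite{LY,MOW}.

\begin{proof}
A star with $i$ leaves, rooted at its center, has weight $2^i$. Hanging such stars, for $i\in I$, from a new root gives weight $1+\sum_{i\in I}2^i$. Thus every weight from $1$ to $2^L$ is realized inside one fixed tree of size $O(L^2)$, and $O(L^2)$ leaf updates change one weight into another. A path with such trees attached executes a \emph{program}. It starts from a chosen weight $x$, and each path vertex performs an \emph{instruction} $x\gets1+\Phi(x,A)$ for a chosen list $A$ of demands. The empty instruction adds one.

A \emph{cell} is an interval of bit positions. It is \emph{ready} if its top and bottom bits are zero in $x$. A \emph{probe} of the cell is a demand with the pattern $01\cdots1$ in the cell, plus a \emph{mark}, a number lying below all the cells probed by the instruction. Its \emph{response} is the probe itself if the cell is zero in $x$, and the top bit of the cell otherwise.

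\begin{claim}\label{claim:probe}
Let $A$ consist of probes of disjoint ready cells, and possibly one extra demand below these cells, which is its own response. If $x$ and the responses are disjoint, then $\Phi(x,A)$ is their sum.
\end{claim}

\begin{proof}
These numbers are shares, so their sum $Z$ is feasible. Consider a one of $Z$ in position $i$, and suppose that the higher ones have been given to their owners. If $i$ is the top of a nonzero probed cell, only $x$ and the probe have remaining demands reaching into that cell. The demand of the probe is the larger, and the two add up to at least $2^i$. In every other case the owner has remaining demand at least $2^i$, and all other remaining demands are less than $2^i$. So the greedy rule gives bit $i$ to its owner, and the lower bits alone cannot meet the remaining demands. A smaller feasible number would agree with $Z$ above some such position $i$ and omit bit $i$, which is impossible.
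\end{proof}

\begin{claim}\label{claim:program}
For a set $V$ of $2^J$ vectors and a vector $a$, there is a tree $T(V,a)$ of weight at most $2^L$, where $L=O(d(J+1))$ depends only on $d$ and $J$, with equality exactly when no vector of $V$ is orthogonal to $a$. The tree can be built in $|V|L^{O(1)}$ time, and changing $a$ takes $O(L^2)$ leaf updates.
\end{claim}

\begin{proof}
From the bottom up, divide the bit positions into a \emph{counter} of $J+2$ bits and \emph{registers} $0,\dots,J$. Let $L$ be the total length. Register $0$ is one cell of $d+2$ bits. Each other register has two \emph{carry bits} at the bottom, and above them four \emph{banks} of $2d$ three-bit cells. A bank \emph{holds $a$} if its cells are $(0,a_i,0)$ and $(0,1-a_i,0)$ for $1\le i\le d$.

Call a bit \emph{literal} if, as a function of $a$, it is a constant, some $a_i$, or some $1-a_i$. By probing a bank that holds $a$, we can add to $x$ any number with literal bits that lies below the register and is disjoint from $x$. Put the bits equal to $1-a_i$ in the mark of the cell containing $a_i$, the bits equal to $a_i$ in the mark of the cell containing $1-a_i$, and the constant ones in the extra demand. This instruction does not depend on $a$. By Claim~\ref{claim:probe}, its only other effects are to add one and to turn each cell $(0,u,0)$ of the bank into $(u,1,1-u)$, whose bits are again literal.

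We define a program $P(V')$ for $|V'|=2^j$, together with its \emph{nominal run}. The program expects its input in register $j$ and zeros in the lower registers. If $V'=\{b\}$, the input is $(0,a_1b_1,\dots,a_db_d,0)$, and the program probes this cell with no mark. In the nominal run the response is taken to be the top bit of the cell. This is the true response unless $a$ is orthogonal to $b$. If $j\ge1$, the input has zero carry bits and four banks holding $a$. For each half $V''$ of $V'$ in turn, the program does the following.
\begin{enumerate}
\item Use a fresh bank to write the input of $P(V'')$ into register $j-1$.
\item Run $P(V'')$.
\item If the nominal counter is even, perform an empty instruction.
\item Use a fresh bank to add the complement of all the nominal bits below register $j$. The added one then clears these bits and increments the carry bits of register $j$.
\item Perform an empty instruction, which sets the counter to one.
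\end{enumerate}
Start with the input of $P(V)$ and with the counter at one. In the nominal run all bits stay literal and the counter is independent of $a$, so the instructions are well defined and independent of $a$. The counter never exceeds $J+3$, and each pair of carry bits never exceeds two, so there is no unintended overflow. After $P(V)$, make the counter odd as in (3). Finish with one instruction whose demand is the $L$-bit complement of the nominal value. The nominal result is $2^L$. Only the starting value and this last demand depend on $a$.

If no vector of $V$ is orthogonal to $a$, the true run is the nominal one. Otherwise the true value falls below the nominal value at the first orthogonal vector, since the probe is smaller than the top bit of its cell. It remains to see that it stays below. By monotonicity it suffices to consider an instruction with nominal input $X$ and true input $X-1$. Empty instructions preserve the gap. Before any other instruction the nominal counter is positive, so $X-1$ differs from $X$ only in the counter. If the nominal responses use the counter positions at all, then $X$ is odd and the ones of $X-1$ are among those of $X$. In either case the nominal responses are disjoint from $X-1$. They meet the demands, so the true output is again below the nominal one.
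\end{proof}

We now extract information from the first query of a search, by a halving argument familiar from the theory of selective sets~\cite{Se}. Let $V$ have halves $V_0$ and $V_1$, and hang $T(V_0,a)$ and $T(V_1,a)$ from the root $\nu$. Suppose that only $V_0$ contains a vector orthogonal to $a$. The shares $2^L-1$ and $2^L$ show that $\omega(\nu)\le2^{L+1}$, so $\OPT\le L+1$. On the other hand, $\nu$ and $T(V_1,a)$ form a subtree of weight $2^L+1$, which alone needs $L+1$ queries. So the first query of an optimal strategy is named by a vertex of $T(V_1,a)$. The case of $V_1$ is symmetric. Therefore we can run one search and discard the half in which the first query falls. If $V$ contains a vector orthogonal to $a$, then so does the remaining half.

Given two sets of $N$ vectors, we may assume that $N$ is a power of two and $\delta<1$. Halve the second set recursively, and build one data structure as above for each part with at least two vectors. Each universe is a fixed tree, so preorder intervals answer comparisons in constant time. All degrees are $O(d\log N)$, and repeatedly querying every edge at a centroid shows that $\OPT=(d\log N)^{O(1)}$ throughout. Building all the structures by insertions takes
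\[
 \sum_i2^i(N/2^i)^{2-\delta}(d\log N)^{O(1)}=N^{2-\delta}(d\log N)^{O(1)}
\]
time. For each $a$ in the first set, descend through $\log N$ structures, updating each to $a$ and discarding a half. Then test the one remaining vector directly. The total time is again $N^{2-\delta}(d\log N)^{O(1)}$, which contradicts SETH.
\end{proof}

\end{document}
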